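\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\def\remark{\refstepcounter{thm}\par\medskip\noindent\textbf{Remark \thethm.} }
\numberwithin{equation}{thm}

\renewcommand\AA{\mathbb A}
\newcommand\CC{\mathbb C}
\newcommand\KK{\mathbb K}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\bb{\mathbf b}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\bk{\mathbf k}
\newcommand\bm{\mathbf m}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\fS{\mathfrak S}
\newcommand\sE{\mathscr E}
\newcommand\sF{\mathscr F}
\newcommand\sH{\mathscr H}
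\newcommand\sS{\mathscr S}
\newcommand\sfA{\mathsf A}
\newcommand\sfP{\mathsf P}
\newcommand\sfX{\mathsf X}
\newcommand\sfY{\mathsf Y}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\vL{\varLambda}
\newcommand\pa{\partial}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\ra{\rightarrow}
\newcommand\End{\operatorname{End}}
\newcommand\Ker{\operatorname{Ker}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\opp{\operatorname{opp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Seq{\operatorname{Seq}}
\newcommand\Inv{\operatorname{Inv}}
\newcommand\Frac{\operatorname{Frac}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\setcounter{section}{-1}

\title[Schur-Weyl dualities in arbitrary rank]{Schur-Weyl dualities of arbitrary rank for shifted quantum affine algebras and Ariki-Koike algebras}
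\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shifted quantum affine algebras, Ariki-Koike algebras, cyclotomic $q$-Schur algebras, double centralizer property, KLR algebras}

\begin{abstract}
We prove that Wada's bimodule for a shifted quantum affine algebra and an Ariki-Koike algebra has the double centralizer property with no condition on the rank, over every commutative ring and for all invertible parameters. We extend the duality to every dominant shift, and we give explicit generators for the kernel of the action of the Ariki-Koike algebra.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\para
Let $R$ be a commutative ring with chosen units $q,Q_0,\dots,Q_{r-1}$. To a tuple $\bm=(m_1,\dots,m_r)$ with sum $m$, Dipper, James and Mathas \cite{DJM98} attach a right module $M=\bigoplus_\mu M^\mu$ over the Ariki-Koike algebra $\sH_{n,r}$. Its endomorphism ring is the cyclotomic $q$-Schur algebra $\sS_{n,r}(\bm)$. For $r=1$, the module $M$ is the $n$-th tensor power of the vector representation of $U_q(\mathfrak{gl}_m)$.

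When all $m_k$ are positive, Wada \cite{Wad23} constructed an action on $M$ of a shifted quantum affine algebra $U=U_{q,[\bb_\bm]}$ of $\mathfrak{sl}_m$, in the sense of \cite{FT19}. His notation for the resulting bimodule is $V_{n,r}/\cI_{V_{n,r}}$. Write $\rho$ and $\sigma$ for the actions of $U$ and $\sH_{n,r}^{\opp}$ on it. The main theorem of \cite{Wad23} states that
\begin{equation}\label{DC}
\Im\rho=\End_{\sH_{n,r}^{\opp}}(M),\qquad \Im\sigma=\End_U(M),
\end{equation}
provided that $m_k\geq n$ for all $k$. It is proved over $\CC$ for $q$ not a root of unity, and is carried over to general $R$ by means of an integral form. For a given $\bm$, it covers only finitely many $n$.

The hypothesis on $\bm$ is used for both equalities. The first relies on the generators of $\sS_{n,r}(\bm)$ found in \cite{Wad11} for large $\bm$. The second relies on \cite[Theorem 5.3]{Mat04}, where $\sH_{n,r}$ is a direct summand of $M$. When $m_r<n$, the module $M$ is not even faithful.

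\para
In this paper, we remove the hypothesis. We also allow entries of $\bm$ to be zero. The shifts in \cite{Wad23} lie in $\{0,1\}^{m-1}$, whereas every dominant shift $\bb\in\ZZ_{\geq0}^{m-1}$ equals $\bb_\bm$ for some $r$ and some $\bm\in\ZZ_{\geq0}^r$ with $m_1\geq1$.

\begin{thm}[Theorem \ref{Thm main}]\label{Thm intro 1}
Let $\bm\in\ZZ_{\geq0}^r$ with $m_1\geq1$. The equalities \eqref{DC} hold for every $n\geq 1$, every commutative ring $R$ and all $q,Q_0,\dots,Q_{r-1}\in R^\times$.
\end{thm}

Here $U$ is the specialization of an integral form, for which we may take Wada's form if all $m_k$ are positive. If $R=\CC$ and $q$ is not a root of unity, we may take the shifted quantum affine algebra itself. The condition $m_1\geq1$ only reflects the use of $\mathfrak{sl}_m$ in place of $\mathfrak{gl}_m$ (see Remark \ref{Rem gl}).

We also determine the image and the kernel of $\sigma$. For $0\leq k\leq r-1$, put $l_k=m_{k+1}+\dots+m_r$. Let $\Pi(\bm)$ be the set of $r$-partitions $\la=(\la^{(1)},\dots,\la^{(r)})$ of $n$ such that $\la^{(k+1)}$ has at most $l_k$ rows for each $k$. Let $f_\la$ be the number of standard tableaux of shape $\la$, and put $N(\bm)=\sum_{\la\in\Pi(\bm)}f_\la^2$. For $1\leq d\leq n$, define a symmetric polynomial $p_d$ and an element $Z_d\in\sH_{n,r}$ by
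\begin{equation}\label{def Zd}
\begin{split}
p_d&=\sum_{w\in\fS_d}w\Bigg(\frac{\prod_{a+1<b\leq d}(X_a-q^{-2}X_b)}{\prod_{a<b\leq d}(X_a-X_b)}
\prod_{k=0}^{r-1}\prod_{a=1}^{\min(d,l_k)}(X_a-Q_k)\Bigg),\\
Z_d&=p_d(L_1,\dots,L_d)\sum_{w\in\fS_d}(-q)^{-\ell(w)}T_w,
\end{split}
\end{equation}
where the $L_a$ are the Jucys-Murphy elements.

\begin{thm}[Theorems \ref{Thm FFT} and \ref{Thm SFT}]\label{Thm intro 2}
For every nonzero $\bm\in\ZZ_{\geq0}^r$, every $n\geq 1$ and every $R$, the homomorphism
$\sigma:\sH_{n,r}^{\opp}\ra\End_{\sS_{n,r}(\bm)}(M)$
is surjective. Its image is $R$-free of rank $N(\bm)$, and its kernel is the two-sided ideal generated by $Z_1,\dots,Z_n$.
\end{thm}

In particular, for $R\neq0$, the map $\sigma$ is injective if and only if $m_r\geq n$. For large $\bm$, the algebra $\sS_{n,r}(\bm)$ over a field is moreover quasi-hereditary \cite{DJM98}. This property does not persist in our generality: for $n=1$, $\bm=(0,1)$ and $Q_0=Q_1$, the algebra is $R[x]/(x^2)$.

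\para
We compare these theorems with earlier work. For $r=1$, the duality is due to Jimbo \cite{Jim86} and, for arbitrary parameters, to Du, Parshall and Scott \cite{DPS98}. The kernel was found in that case by H\"arterich \cite{Har99}.

For $r>1$, the closest result without a condition on the rank is the duality of Brundan and Kleshchev \cite{BK08} between finite $W$-algebras and \emph{degenerate} cyclotomic Hecke algebras over $\CC$. They obtain it as a filtered deformation of Vust's theorem, which rests on the normality of closures of conjugacy classes of matrices (\cite{KP79}, and \cite{Don90} in positive characteristic). Theorem \ref{Thm intro 1} is a quantum and integral counterpart of their duality, and our proof uses no geometry. The degree bound $\sum_k\min(d,l_k)-d+1$ for $p_d$ has the same form as the degrees in Weyman's equations for nilpotent orbit closures \cite{Wey89}. Symmetrizations of the shape \eqref{def Zd} are familiar from shuffle algebras \cite{Neg14}.

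For algebraically independent parameters, where $\sH_{n,r}$ is semisimple, its quotients defined by bounding the numbers of rows appear in a different Schur-Weyl duality of Lacabanne and Vaz \cite{LV21}. The double centralizer property for affine Hecke algebras, in characteristic zero and for $q$ not a root of unity, is the subject of \cite{FH26}. Wada's duality is applied to cell modules in \cite{KW26}.

\para
The proof of Theorem \ref{Thm intro 2} goes as follows. The transpose of $\sigma$ is a map $M^*\otimes_{\sS_{n,r}(\bm)}M\ra\sH_{n,r}$, and we must show that it is split injective. In \S\ref{sec loadings}, we place lifts of the modules $M^\mu$ in a larger family of modules indexed by words in $\ZZ^n$. This family carries an action of the KLR algebra of type $A_\infty$, whatever the values of the parameters, together with a rotation of words. In \S\ref{sec FFT}, we show that the enlargement does not change the tensor product. The rotation then bounds the numbers of generators of the tensor product and of the cokernel by ranks of cyclotomic KLR algebras. The two bounds add up to the rank of $\sH_{n,r}$, which forces split injectivity. The same count gives the kernel in \S\ref{sec SFT}. In \S\ref{sec generators}, we find generators of $\sS_{n,r}(\bm)$ for all $\bm$, and in \S\ref{sec SW} we deduce Theorem \ref{Thm intro 1}.

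Several tools are borrowed. Loadings, the operators attached to them, and the method of moving points as far as they will go come from Webster's diagrammatic Cherednik algebras \cite{Web17} (see also \cite{Bow22}). The combination of KLR operators with a rotation occurs in \cite{Web19}. The description of these operators by divisibility conditions is in the spirit of \cite{GKV97}. The algebra $\wh\sS$ in \S\ref{sec generators} is a variant of the higher level affine Schur algebras of \cite{MS21} and \cite{SSW25}, and Proposition \ref{Prop span} adapts the monomials of \cite{BLM90}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}

In this section, we fix our conventions. Throughout, $n,r\geq1$, and $\bm\in\ZZ_{\geq0}^r$ has sum $m\geq1$. We keep the notation $l_k$, $\Pi(\bm)$ and $N(\bm)$ of the introduction, and $[a,b]$ denotes an interval of integers.

\para
A \emph{word} is an element $\bi=(i_1,\dots,i_n)$ of $\ZZ^n$. It is \emph{increasing} if $i_1\leq\dots\leq i_n$. The group $\fS_n$, with simple reflections $s_a$, acts on words and on $\RR^n$ by $(w\bi)_{w(a)}=i_a$. The stabilizer of $\bi$ is $\fS_\bi$. The \emph{content} of a word is the multiset of its letters, and $\Seq(\beta)$ is the set of words of content $\beta$. We write $|\bi|$ or $|\beta|$ for the sum of the letters, and put
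\[
\bi^+=(i_n+1,i_1,\dots,i_{n-1}).
\]
Let $\vL_n(m)$ be the set of $\mu\in\ZZ_{\geq0}^m$ with sum $n$. The increasing word with $\mu_i$ letters $i$ is denoted by $\bi^\mu$. In subscripts, we abbreviate $\bi^\mu$ to $\mu$.

\para
Let $\AA=\ZZ[q^{\pm1},Q_0^{\pm1},\dots,Q_{r-1}^{\pm1}]$, where the parameters are indeterminates, and let $\KK$ be its field of fractions. Any ring $R$ with chosen parameters is an $\AA$-algebra. We work over $\AA$ unless another ring is named.

Put $t=q^2$ and $P=\AA[X_1,\dots,X_n]$. For $A\subset[1,n]$, let $\Sym(A)$ be the ring of symmetric polynomials in the $X_a$ with $a\in A$, and let $e_d(A)$ be the elementary ones. For disjoint $A$ and $B$, the generating function of the $e_d$ shows that
\begin{equation}\label{two of three}
\begin{gathered}
\text{any two of $\Sym(A)$, $\Sym(B)$ and $\Sym(A\cup B)$}\\
\text{generate an algebra containing the third.}
\end{gathered}
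\end{equation}
For such $A$ and $B$, we put
\[
\omega(A,B)=\prod_{a\in A,\,b\in B}\frac{X_a-tX_b}{X_a-X_b}.
\]

\para
For $\theta=(\theta_0,\dots,\theta_{r-1})\in\ZZ_{\geq0}^r$ and $i\in\ZZ$, put
\[
g(x)=\prod_{k}(x-Q_k),\qquad g_i(x)=\prod_{\theta_k\leq i}(x-Q_k),\qquad \chi_i(x)=\prod_{\theta_k=i}(x-Q_k).
\]
For an increasing word $\bi$, put
\[
u_\bi=\prod_{a=1}^n\frac{g(X_a)}{g_{i_a}(X_a)},\qquad \Delta_\bi=\prod_{a<b,\ i_a=i_b}(X_a-tX_b).
\]
From \S\ref{sec KLR} to Corollary \ref{Cor count}, the tuple $\theta$ is arbitrary. In \S\ref{sec SFT} we take $\theta_k=l_k$. Everywhere else,
\begin{equation}\label{theta}
\theta_k=m+1-l_k=m_1+\dots+m_k+1.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ariki-Koike algebras and cyclotomic $q$-Schur algebras}

In this section, we work over an arbitrary $R$. We collect known facts, and describe the transpose of $\sigma$.

\para
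The algebra $\sH=\sH_{n,r}$ has generators $T_0,\dots,T_{n-1}$. They satisfy the braid relations of type $B_n$, together with $g(T_0)=0$ and $(T_a-q)(T_a+q^{-1})=0$ for $a\geq1$. Put $L_1=T_0$ and $L_{a+1}=T_aL_aT_a$. For $\mu\in\vL_n(m)$, put
\[
x_\mu=\sum_{w\in\fS_\mu}q^{\ell(w)}T_w,\qquad m_\mu=x_\mu u_\mu(L_1,\dots,L_n),\qquad M^\mu=m_\mu\sH .
\]
These are the modules of \cite{DJM98} and \cite{Wad23}, once $\mu$ is cut into pieces of lengths $m_1,\dots,m_r$. Put $M=\bigoplus_\mu M^\mu$ and $\sS=\sS_{n,r}(\bm)=\End_{\sH^{\opp}}(M)$, and let $1_\mu\in\sS$ be the projection onto $M^\mu$.

\para\label{facts H}
We use the following facts.
\begin{enumerate}
\item
The algebra $\sH$ is $R$-free of rank $r^nn!$ \cite{AK94}. It has a trace form $\tr$, defined over $\AA$, for which the pairing $(h,h')\mapsto\tr(hh')$ is perfect \cite{MM98}.
\item
As an $R$-module, $M^\mu$ is a free direct summand of $\sH$. The algebra $\sS$ is $R$-free. Both are obtained from their versions over $\AA$ by base change \cite[Theorems 4.14 and 6.6]{DJM98}.
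\item
Over $\KK$, the algebra $\sH$ is split semisimple \cite{AK94}. The simple module $S^\la$ has a basis indexed by standard tableaux, on which $L_j$ acts by $t^{b-a}Q_k$ if $j$ lies in row $a$ and column $b$ of $\la^{(k+1)}$. Restriction to $\sH_{n-1,r}$ is given by removing a box. The restriction of $S^\la$ to the Hecke algebra of $\fS_n$ contains the sign representation only if every component of $\la$ has at most one column.
\item
Over $\KK$, the module $S^\la$ occurs in $M^\mu$ only if there is a semistandard tableau of shape $\la$ and type $\mu$ \cite[\S4]{DJM98}. The columns of such a tableau are strictly increasing, and only $l_k$ symbols are allowed in $\la^{(k+1)}$. Hence all constituents of $M$ are indexed by $\Pi(\bm)$.
\end{enumerate}

\para\label{transpose}
Let $*$ denote the $R$-dual. For $h\in\sH$, let $[h]_\mu\in(M^\mu)^*$ be the form $x\mapsto\tr(hx)$. It depends only on $hm_\mu$, and every element of $(M^\mu)^*$ arises in this way by \ref{facts H} (i) and (ii). Define
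\[
\Upsilon:M^*\otimes_\sS M\ra\sH\quad\text{by}\quad \tr\big(\Upsilon(\eta\otimes x)h\big)=\eta(xh)\quad(h\in\sH).
\]
Then $\Upsilon([h]_\mu\otimes m_\mu h')=hm_\mu h'$, so the image of $\Upsilon$ is $\sum_\mu\sH m_\mu\sH$. Under the identifications $\sH^*=\sH$ and $(M^*\otimes_\sS M)^*=\End_\sS(M)$, the dual of $\Upsilon$ is $\sigma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{KLR algebras of type $A_\infty$}\label{sec KLR}

In this section, we state what we need about the algebras of \cite{KL09} and \cite{Rou08}.

\para
Let $\beta$ be a content. The KLR algebra $\cR_\beta^\ZZ$ is the ring of operators on $\bigoplus_{\bi\in\Seq(\beta)}\ZZ[Y_1,\dots,Y_n]$ generated by the projections $1_\bi$, the multiplications by $Y_a$, and the operators $\tau_1,\dots,\tau_{n-1}$. Here $\tau_a$ maps the summand $\bi$ to the summand $s_a\bi$ by
\[
f\mapsto\begin{cases}
(f-s_a(f))/(Y_a-Y_{a+1})&\text{if } i_{a+1}=i_a,\\
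s_a\big((Y_a-Y_{a+1})f\big)&\text{if } i_{a+1}=i_a+1,\\
s_a(f)&\text{otherwise.}
\end{cases}
\]
The sign conventions in the literature give isomorphic algebras in this type. This ring is $\ZZ$-graded with $\deg Y_a=2$. The grading is bounded below, and each homogeneous component is finitely generated over $\ZZ$ \cite[Theorem 2.5]{KL09}. We define $\tau_w$ by choosing a reduced expression of $w$.

Put $\cR_\beta=\AA\otimes\cR_\beta^\ZZ$. We let it act on $\bigoplus_\bi P$ by setting $Y_a=t^{i_a}X_a$ on the summand $\bi$.

\para\label{def dbeta}
Give the box in row $a$ and column $b$ of $\la^{(k+1)}$ the letter $\theta_k+a-b$. Let $d_\beta$ be the sum of $f_\la^2$ over the $r$-partitions $\la$ of $n$ whose multiset of letters is $\beta$. Then $\sum_\beta d_\beta=r^nn!$.

Consider the quotient of $\cR_\beta^\ZZ$ by the elements $Y_1^{\deg\chi_{i_1}}1_\bi$. After tensoring with any field $F$, it has dimension $d_\beta$. This is \cite[Main Theorem]{BK09a} together with \cite[Theorem 4.20]{BK09b}, applied over $F(z)$ with Hecke parameter $z$. Transposing all components shows that it does not matter whether $a-b$ or $b-a$ is used.

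\begin{lem}\label{Lem cyclotomic}
The quotient of $\cR_\beta$ by the two-sided ideal generated by the elements $\chi_{i_1}(X_1)1_\bi$ is generated by $d_\beta$ elements as an $\AA$-module.
\end{lem}

\begin{proof}
The graded quotient in \ref{def dbeta} has the same finite dimension over all fields. Hence it is $\ZZ$-free, with a homogeneous basis of size $d_\beta$. The component of highest degree of $\chi_{i_1}(X_1)1_\bi$ is a unit multiple of $Y_1^{\deg\chi_{i_1}}1_\bi$. By induction on the degree, homogeneous lifts of that basis span the quotient in the lemma.
\end{proof}

The next lemma is proved in Appendix \ref{Appendix}.

\begin{lem}\label{Lem KLR}
Let $\bj\in\Seq(\beta)$.
\begin{enumerate}
\item
The idempotent $1_\bj$ lies in the two-sided ideal of $\cR_\beta$ generated by those $1_\bi$ for which $\bi$ is increasing or $i_n+1$ is a letter of $\beta$.
\item
Suppose that $\beta$ contains $0$ exactly once, and that its other letters are positive. If $\bj\neq(n-1,\dots,1,0)$, then $1_\bj$ lies in the two-sided ideal generated by those $1_\bi$ for which $i_n\neq0$.
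\end{enumerate}
\end{lem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Loadings and affine Hecke algebras}\label{sec loadings}

In this section, we realize the affine Hecke algebra, lifts of the modules $M^\mu$, and the KLR algebras in one category of operators on $P$.

\para
We compute in the skew group ring $\Frac(P)\rtimes\fS_n$, which acts faithfully on $\Frac(P)$. Juxtaposition is the product in this ring. Put $\pa_{ab}=(X_a-X_b)^{-1}(1-(a\,b))$ and $\pa_a=\pa_{a,a+1}$, and define $\pa_w$ by a reduced expression. The nil Hecke ring is
\[
\cN=\bigoplus_{w\in\fS_n}P\pa_w=\End_{P^{\fS_n}}(P).
\]

For an increasing word $\bi$, let $\cN_\bi=\bigoplus_{w\in\fS_\bi}P\pa_w$, and let $\pa_\bi$ be the operator of the longest element of $\fS_\bi$. Choose a polynomial $f$ which $\pa_\bi$ maps to $1$, and put $\ve_\bi=\pa_\bi f$. The ring $\cN_\bi$ is a matrix algebra over $P^{\fS_\bi}$, and $\ve_\bi$ is a projection of $P$ onto $P^{\fS_\bi}$. We have
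\begin{equation}\label{nilHecke}
\cN_\bi\ve_\bi\cN_\bi=\cN_\bi,\qquad \cN_\bi\ve_\bi=P\ve_\bi,\qquad \ve_\bi\cN_\bi=\pa_\bi P.
\end{equation}

Put $T_a=q+q^{-1}(X_{a+1}-tX_a)\pa_a$. These operators give the usual faithful polynomial representation of the affine Hecke algebra. Its polynomial part $\cH=\bigoplus_wPT_w$ maps onto $\sH$ by $T_a\mapsto T_a$ and $X_a\mapsto L_a$. We denote this map by $h\mapsto\ol h$. The standard formula for the symmetrizer is
\begin{equation}\label{symmetrizer}
x_\bi:=\sum_{w\in\fS_\bi}q^{\ell(w)}T_w=\pa_\bi\Delta_\bi=\Big(\sum_{w\in\fS_\bi}w\Big)\prod_{a<b,\ i_a=i_b}\frac{X_a-tX_b}{X_a-X_b}.
\end{equation}
Put $\wh m_\bi=x_\bi u_\bi=u_\bi x_\bi$, and let $M^\bi$ be the image of $\wh m_\bi\cH$ in $\sH$.

\para
Consider the hyperplanes $y_a=i$ and $y_b-y_a=i$ in $\RR^n$, where $i\in\ZZ$ and $a\neq b$. A \emph{loading} is a point on none of them, and the connected components of the set of loadings are the \emph{alcoves}. For loadings $y$ and $y'$, put
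\[
W_y=\prod_{y_b-y_a>1}(X_a-tX_b)\prod_{a}g_{\lfloor y_a\rfloor}(X_a),\qquad
C(y',y)=\cN\cap W_{y'}^{-1}\cN W_y .
\]
These depend only on the alcoves. We have
\[
C(y'',y')C(y',y)\subset C(y'',y),\qquad P\subset C(y,y),\qquad w\in C(wy,y).
\]

The polynomials $X_a-tX_b$ and $X_a-Q_k$ are pairwise non-associate primes of $P$. For squarefree products $W$ and $W'$ of them, let $(W:W')$ be the product of those factors of $W$ which do not divide $W'$. Then $(W_y:W_{y'})\in C(y',y)$.

Suppose that exactly one hyperplane separates $y$ from $y'$. If it is $y_a=y_b$ with $a<b$, then $W_y=W_{y'}$ is invariant under $(a\,b)$, and we attach the operator $\pa_{ab}$ to the step from $y$ to $y'$. Otherwise we attach the polynomial $(W_y:W_{y'})$. In both cases the operator lies in $C(y',y)$. A \emph{gallery} is a sequence of such steps, and its operator is the composite of their operators. A gallery is \emph{minimal} if it crosses no hyperplane twice. Any two alcoves are joined by a minimal gallery.

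Let $\xi\mapsto\xi^\circ$ be the anti-involution which fixes $\Frac(P)$ and sends $w$ to $(-1)^{\ell(w)}w^{-1}$. It fixes every $\pa_{ab}$, so it preserves $\cN$. We obtain bijections
\begin{equation}\label{dagger}
C(y',y)\ra C(y,y'),\qquad \xi\mapsto\xi^\dagger=W_y^{-1}\xi^\circ W_{y'} .
\end{equation}
They reverse products, and send the operator of a gallery to that of the reversed gallery.

We call a family $(\xi_w)_{w\in\fS_n}$ in $C(y',y)$ \emph{triangular} if
\[
\xi_w\in\AA^\times\,(W_{wy}:W_{y'})\,\pa_w+\sum_{\ell(v)<\ell(w)}P\pa_v\quad\text{for all }w.
\]

\begin{lem}\label{Lem basis}
Let $y$ and $y'$ be loadings.
\begin{enumerate}
\item
Let $\sum_vc_v\pa_v\in C(y',y)$, and let $w$ have maximal length subject to $c_w\neq0$. Then $(W_{wy}:W_{y'})$ divides $c_w$.
\item
A triangular family is a basis of $C(y',y)$, both as a left and as a right $P$-module.
\item
For each $w$, let $\eta_w$ be the operator of a minimal gallery from $y$ to $w^{-1}y'$. Then $(w\eta_w)$ is a left and right $P$-basis of $C(y',y)$. It is triangular if both $y$ and $y'$ have increasing coordinates.
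\end{enumerate}
\end{lem}

\begin{proof}
For a rational function $f$, we have $\pa_wf\equiv w(f)\pa_w$ modulo terms of smaller length. So the coefficient of $\pa_w$ in $W_{y'}(\sum c_v\pa_v)W_y^{-1}\in\cN$ is $c_wW_{y'}/W_{wy}$. This proves (i), and (ii) follows by induction on the length.

For (iii), note that $C(v'y',vy)=v'C(y',y)v^{-1}$. Moreover, conjugation by $v$ carries the operator of a gallery to that of its image under $v$, up to sign. So we may assume that $y$ and $y'$ have increasing coordinates. Let $v_0=1,v_1,\dots,v_k=w$ be the permutations which sort the coordinates in the successive alcoves of the gallery. If the $j$-th step crosses $y_a=y_b$, then $v_j=s_cv_{j-1}$ for some $c$, and
\[
v_j\pa_{ab}v_{j-1}^{-1}=\pm s_c\pa_c=\pm\pa_c .
\]
Otherwise $v_j=v_{j-1}$. Hence $w\eta_w$ is a product of polynomials and of the $\pa_c$ along a reduced expression of $w$.

Each linear factor of the polynomials $W$ is governed by a single hyperplane, which is crossed at most once. So the polynomials attached to the steps have product $(W_y:W_{w^{-1}y'})$. Moving them to the left gives the leading term $\pm(W_{wy}:W_{y'})\pa_w$.
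\end{proof}

\para
To a word $\bi$ we attach the loading $y(\bi)$ with coordinates $i_a+\frac a{n+1}$. We write $\bi$ for $y(\bi)$ in $W$ and $C$. Let $\infty$ denote the loading $y(K,2K,\dots,nK)$ for a large integer $K$. The polynomial
\[
W_\infty=\prod_{a<b}(X_a-tX_b)\prod_ag(X_a)
\]
does not depend on $K$, so we may increase $K$ whenever convenient.

\begin{prop}\label{Prop Hecke}
We have $C(\infty,\infty)=\cH$. For an increasing word $\bi$, we have $\cN_\bi\subset C(\bi,\bi)$ and
\begin{align*}
C(\bi,\infty)&=\cN_\bi\Delta_\bi u_\bi\cH, & \ve_\bi C(\bi,\infty)&=\wh m_\bi\cH,\\
C(\infty,\bi)&=\cH\cN_\bi, & C(\infty,\bi)\ve_\bi&=\cH\ve_\bi .
\end{align*}
\end{prop}

\begin{proof}
The polynomial $W_\infty/(X_a-tX_{a+1})$ is $s_a$-invariant. Hence
\[
W_\infty(T_a-q)W_\infty^{-1}=q^{-1}\pa_a\cdot(X_{a+1}-tX_a)\in\cN,
\]
and $\cH\subset C(\infty,\infty)$. The coefficient of $\pa_w$ in $T_w$ is $q^{-\ell(w)}\prod(X_{w(a)}-tX_{w(b)})$, the product being over $a<b$ with $w(a)>w(b)$. So $(T_w)$ is triangular, and equality holds.

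The polynomial $W_\bi=W_\infty/(\Delta_\bi u_\bi)$ is $\fS_\bi$-invariant. Thus $\cN_\bi\subset C(\bi,\bi)$ and $\Delta_\bi u_\bi\in C(\bi,\infty)$. Let $d$ be the shortest element of a coset $\fS_\bi d$. Then $\Delta_\bi u_\bi$ divides $d(W_\infty)$, so
\[
(d(W_\infty):W_\bi)=\Delta_\bi u_\bi\,(d(W_\infty):W_\infty).
\]
Therefore the elements $\pa_v\Delta_\bi u_\bi T_d$, with $v\in\fS_\bi$, form a triangular family. This gives $C(\bi,\infty)$. Since $(\Delta_\bi u_\bi)^\dagger=1$, we obtain $C(\infty,\bi)$ from \eqref{dagger}. The remaining formulas follow from \eqref{nilHecke} and \eqref{symmetrizer}.
\end{proof}

\para\label{descent}
Let $\bi$ and $\bj$ be increasing, and let $\zeta\in\ve_\bj C(\bj,\bi)\ve_\bi$. Since $1\in C(\infty,\bj)$, Proposition \ref{Prop Hecke} gives $\zeta=b\ve_\bi$ for some $b\in\cH$. It also gives $b\wh m_\bi=\zeta\wh m_\bi\in\wh m_\bj\cH$. Hence left multiplication by $\zeta$ on $\wh m_\bi\cH$ descends to an $\sH$-homomorphism
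\[
\ol\zeta:M^\bi\ra M^\bj,\qquad x\mapsto\ol b\,x .
\]

\begin{prop}\label{Prop rotation}
Let $\bi$ be a word. Put $\pi=s_1s_2\cdots s_{n-1}$ and $\gamma=\pi^{-1}\chi_{i_n+1}(X_1)$. Then
\[
\pi\in C(\bi^+,\bi),\qquad \gamma\in C(\bi,\bi^+),\qquad C(\bi,\infty)=\gamma\,C(\bi^+,\infty).
\]
\end{prop}

\begin{proof}
Let $y'$ be obtained from $y(\bi)$ by adding $\frac3{2(n+1)}$ to every coordinate. Then $\pi y'$ lies in the alcove of $y(\bi^+)$. The only hyperplane between $y(\bi)$ and $y'$ is $y_n=i_n+1$, and $W_{y'}=\chi_{i_n+1}(X_n)W_\bi$. This gives the first two assertions.

Every $w\infty$ lies on the same side of that hyperplane as $y'$. So we can choose a minimal gallery from $\infty$ to $w^{-1}y(\bi)$ whose last step starts at $w^{-1}y'$. Lemma \ref{Lem basis} (iii) then gives $C(\bi,\infty)=\chi_{i_n+1}(X_n)C(y',\infty)$, which is the last assertion.
\end{proof}

\begin{prop}\label{Prop KLR}
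For $\bi,\bj\in\Seq(\beta)$, the operators in $1_\bj\cR_\beta1_\bi$ belong to $C(\bj,\bi)$, and $\dagger$ maps them to $1_\bi\cR_\beta1_\bj$. For each $\bi$, let $\alpha_\bi$ be the operator of a minimal gallery from $\infty$ to $y(\bi)$. Then the elements
\[
(1_\bj\tau_w)\,\alpha_{w^{-1}\bj}\qquad(w\in\fS_n)
\]
form a left and right $P$-basis of $C(\bj,\infty)$.
\end{prop}

\begin{proof}
The loadings $y(\bi)$ and $s_ay(s_a\bi)$ are separated only by the hyperplane $y_{a+1}-y_a=i_{a+1}-i_a$. The operator of this step is $\pa_a$ if $i_{a+1}=i_a$, it is $X_a-tX_{a+1}$ if $i_{a+1}=i_a+1$, and it is $1$ otherwise. Followed by $s_a$, it equals $\tau_a1_\bi$ up to a power of $t$. This proves the first sentence.

It also shows that $\tau_w1_\bi$ is a unit multiple of $w\eta$, where $\eta$ is the operator of a gallery from $y(\bi)$ to $w^{-1}y(w\bi)$. This gallery crosses, once each, the hyperplanes $y_b-y_a=i_b-i_a$ with $a<b$ and $w(a)>w(b)$. None of these separates $\infty$ from $y(\bi)$. So its concatenation with the gallery of $\alpha_\bi$ is minimal, and Lemma \ref{Lem basis} (iii) applies.
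\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The centralizer of the cyclotomic $q$-Schur algebra}\label{sec FFT}

In this section, we prove that $\sigma$ is surjective. For a word $\bj$, we consider the two-sided ideal
\[
\cI_\bj=C(\infty,\bj)C(\bj,\infty)
\]
of $\cH$, and its image $\ol\cI_\bj$ in $\sH$. For increasing $\bi$, we have $\cI_\bi=\cH\wh m_\bi\cH$ by Proposition \ref{Prop Hecke} and \eqref{nilHecke}. The first step reduces arbitrary words to increasing ones without introducing new letters.

\begin{prop}\label{Prop reduction}
For any word $\bj$, we have
\[
C(\bj,\infty)=\sum_\bi C(\bj,\bi)C(\bi,\infty),\qquad C(\infty,\bj)=\sum_\bi C(\infty,\bi)C(\bi,\bj).
\]
Here $\bi$ runs over the increasing words whose letters all occur in $\bj$ and which satisfy $i_1\leq\min\bj+n-1$. In particular, $\cI_\bj\subset\sum_\bi\cH\wh m_\bi\cH$.
\end{prop}

\begin{proof}
Let $c$ be the least letter of $\bj$ such that $c+1$ is not a letter of $\bj$. Then $c\leq\min\bj+n-1$. Let $\Sigma$ be the finite set of words which contain $c$ and whose letters all occur in $\bj$. It is stable under $\fS_n$. If $\bk\in\Sigma$ and $k_n+1$ is a letter of $\bk$, then $k_n\neq c$, and so $\bk^+\in\Sigma$.

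We prove the first formula for every $\bj'\in\Sigma$ in place of $\bj$, with $\bi$ running over the increasing words in $\Sigma$. We use descending induction on $|\bj'|$. By Lemma \ref{Lem KLR} (i) and Proposition \ref{Prop KLR},
\[
C(\bj',\infty)=\sum_\bk C(\bj',\bk)C(\bk,\infty),
\]
where each $\bk$ is a rearrangement of $\bj'$ which is increasing or contains the letter $k_n+1$. In the second case, $C(\bk,\infty)=\gamma C(\bk^+,\infty)$ by Proposition \ref{Prop rotation}, and the induction hypothesis applies to $\bk^+$. The second formula follows by \eqref{dagger}.
\end{proof}

\begin{prop}\label{Prop count}
Let $c\geq0$, and let $E$ be an $\AA$-module spanned by the values of $\AA$-bilinear maps
\[
B_\bj:C(\infty,\bj)\times C(\bj,\infty)\ra E\qquad(\bj\in[-n,c]^n).
\]
Assume that $B_\bj(\eta,\zeta\xi)=B_\bi(\eta\zeta,\xi)$ for all $\eta\in C(\infty,\bj)$, $\zeta\in C(\bj,\bi)$ and $\xi\in C(\bi,\infty)$. Let $\Omega$ be a set of contents with letters in $[1-n,c]$, and assume that $B_\bj=0$ unless the content of $\bj$ is in $\Omega$. Then $E$ is generated by $\sum_{\beta\in\Omega}d_\beta$ elements.
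\end{prop}

\begin{proof}
Let $E_\beta$ be the span of the values of the $B_\bj$ with $\bj\in\Seq(\beta)$. Fix $\beta\in\Omega$. By Proposition \ref{Prop KLR} and its image under $\dagger$, the $\AA$-linear map
\[
\cR_\beta\ra E_\beta,\qquad \zeta\mapsto\sum_{\bi,\bj}B_\bj\big(\alpha_\bj^\dagger,\,(1_\bj\zeta1_\bi)\alpha_\bi\big)
\]
is surjective. Each $\bk\in\Seq(\beta)$ equals $(\bk')^+$ for the word $\bk'=(k_2,\dots,k_n,k_1-1)$, which lies in $[-n,c]^n$. By Proposition \ref{Prop rotation},
\[
\chi_{k_1}(X_1)=\pi\gamma\in C(\bk,\bk')C(\bk',\bk).
\]
Hence our map sends $\cR_\beta\chi_{k_1}(X_1)1_\bk\cR_\beta$ into the span of the values of $B_{\bk'}$. By Lemma \ref{Lem cyclotomic}, the module $E_\beta$ is therefore generated by $d_\beta$ elements modulo $\sum_{|\beta'|<|\beta|}E_{\beta'}$. The claim follows by induction on $|\beta|$.
\end{proof}

\begin{cor}\label{Cor count}
Let $J$ be a two-sided ideal of $\sH$ and $\Omega$ a set of contents. Suppose that $\ol\cI_\bj\subset J$ whenever the content of $\bj$ is not in $\Omega$. Then the $\AA$-module $\sH/J$ is generated by $\sum_{\beta\in\Omega}d_\beta$ elements.
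\end{cor}

\begin{proof}
Take $c=\max_k\theta_k+n$, and let $B_\bj(\eta,\xi)$ be the image of $\eta\xi$ in $\sH/J$. The values span $\sH/J$, because $\wh m_\bi=1$ for $\bi=(c-n+1,\dots,c)$. Suppose that $\bj$ contains the letter $-n$. Then the words $\bi$ in Proposition \ref{Prop reduction} have $i_1<0$. So $g(X_1)$ divides $u_\bi$, and $\ol\cI_\bj=0$. Now apply Proposition \ref{Prop count} to the members of $\Omega$ with letters in $[1-n,c]$.
\end{proof}

For the rest of this section, $\theta$ is given by \eqref{theta}.

\begin{thm}\label{Thm FFT}
Over any $R$, the map $\sigma:\sH^{\opp}\ra\End_\sS(M)$ is surjective, and its image is free of rank $N(\bm)$. Its kernel is obtained by base change from the kernel over $\AA$.
\end{thm}

\begin{proof}
We first work over $\AA$. The letters of $\la$, as defined in \ref{def dbeta}, are all at most $m$ exactly when $\la\in\Pi(\bm)$. Thus $\sum_{\max\beta\leq m}d_\beta=N(\bm)$. An increasing word $\bi$ with letters at most $m$ either equals some $\bi^\mu$, and then $M^\bi=M^\mu$, or has $i_1\leq0$, and then $M^\bi=0$.

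By Proposition \ref{Prop reduction}, it follows that $\ol\cI_\bj\subset\Im\Upsilon$ whenever $\max\bj\leq m$. So Corollary \ref{Cor count} shows that
\begin{equation}\label{bound 1}
\text{$\sH/\Im\Upsilon$ is generated by $r^nn!-N(\bm)$ elements.}
\end{equation}

Next we bound the source of $\Upsilon$. With $\bi$ and $\bj$ running over $[-n,m]^n$, form the external direct sums
\[
\sfA=\bigoplus_{\bi,\bj}C(\bj,\bi),\qquad \sfX=\bigoplus_\bj C(\bj,\infty),\qquad \sfY=\bigoplus_\bj C(\infty,\bj).
\]
Under matrix multiplication, $\sfA$ is an algebra with a left module $\sfX$ and a right module $\sfY$. Let $\ve\in\sfA$ be the sum of the idempotents $\ve_\bi\in C(\bi,\bi)$ over the increasing $\bi$. Proposition \ref{Prop reduction} and \eqref{nilHecke} give $\sfX=\sfA\ve\sfX$ and $\sfY=\sfY\ve\sfA$. The map $\sfA\ve\otimes_{\ve\sfA\ve}\ve\sfX\ra\sfX$ is therefore onto. Its kernel is killed by $\ve$, so the tensor product of $\sfY$ with this kernel is zero. Hence
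\begin{equation}\label{Morita}
\sfY\ve\otimes_{\ve\sfA\ve}\ve\sfX\cong\sfY\otimes_\sfA\sfX .
\end{equation}

By Proposition \ref{Prop Hecke}, we have $\ve\sfX=\bigoplus_\bi\wh m_\bi\cH$ and $\sfY\ve=\bigoplus_\bi\cH\ve_\bi$. Define surjections
\[
\ve\sfX\ra M,\quad \wh m_\mu h\mapsto m_\mu\ol h,\qquad\qquad \sfY\ve\ra M^*,\quad h\ve_\mu\mapsto[\,\ol h\,]_\mu,
\]
both being zero on the summands with $i_1\leq0$. The second is well defined, since $h\ve_\mu$ determines $h\wh m_\mu$. Let $\zeta=b\ve_\bi$ be as in \ref{descent}. The first surjection intertwines $\zeta$ with $\ol\zeta\in\sS$. Since $h\ve_\bj\zeta=hb\ve_\bi$, the second intertwines $\zeta$ with the transpose of $\ol\zeta$. By \eqref{Morita}, we obtain a surjection
\[
\sfY\otimes_\sfA\sfX\ra M^*\otimes_\sS M .
\]

This surjection provides maps $B_\bj$ as in Proposition \ref{Prop count}, with $c=m$. By \eqref{nilHecke}, we have $B_\bi=0$ for increasing $\bi$ with $i_1\leq0$. Proposition \ref{Prop reduction} then gives $B_\bj=0$ whenever $\bj$ contains $-n$. Therefore
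\begin{equation}\label{bound 2}
\text{$M^*\otimes_\sS M$ is generated by $N(\bm)$ elements.}
\end{equation}

The images of the generators in \eqref{bound 2}, together with lifts of those in \eqref{bound 1}, are $r^nn!$ elements which generate $\sH$. As $\sH$ is free of that rank, they form a basis. Thus $\Upsilon$ is a split injection from a free module of rank $N(\bm)$. By \ref{facts H} (ii), the map $\Upsilon$ over $R$ is obtained by base change, so the same holds over $R$. Taking duals as in \ref{transpose} gives the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The kernel of the action of the Ariki-Koike algebra}\label{sec SFT}

In this section, we prove that the elements $Z_d$ in \eqref{def Zd} generate $\Ker\sigma$. The module $M$ is unchanged, but we apply \S\ref{sec KLR}, \S\ref{sec loadings} and Corollary \ref{Cor count} with $\theta_k=l_k$.

\para
The defining relations of $\sH$ are invariant under $q\mapsto-q^{-1}$. So there is a ring involution $\sharp$ of $\sH$ which sends $q$ to $-q^{-1}$ and fixes all $Q_k$ and $T_a$. The element $Z_d^\sharp$ is the image of
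\[
\wh Z_d=p_d^\sharp\sum_{w\in\fS_d}q^{\ell(w)}T_w\in\cH,
\]
where $p_d^\sharp$ is obtained from $p_d$ by replacing $q^{-2}$ with $t$. Let $\cJ$ be the two-sided ideal of $\cH$ generated by $\wh Z_1,\dots,\wh Z_n$.

We say that a word has a \emph{gap} at an integer $c$ if $c$ is not one of its letters, but it has letters on both sides of $c$.

\begin{lem}\label{Lem gap}
Suppose that $\bj$ has a gap at $c$. Let $\bj'$ be the subword of letters less than $c$, let $n'$ be its length, and form $\cI_{\bj'}$ in the first $n'$ variables. Then $\cI_\bj\subset\cH\cI_{\bj'}\cH$.
\end{lem}

\begin{proof}
If $|j_a-j_{a+1}|\geq2$, then $\tau_a^21_\bj=1_\bj$, and so $\cI_\bj=\cI_{s_a\bj}$. We may therefore assume that $\bj$ is a concatenation $\bj'\bj''$. Use primes for the first $n'$ variables and double primes for the others. Then
\[
W_\bj=W_{\bj'}W_{\bj''}G,\qquad W_\infty=W_{\infty'}W_{\infty''}G,\qquad\text{where } G=\prod_{a\leq n'<b}(X_a-tX_b).
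\]
Since $G$ is invariant under $\fS'\times\fS''$, we have $C(\bj',\infty')C(\bj'',\infty'')\subset C(\bj,\infty)$.

Let $v'v''\in\fS'\times\fS''$ sort the coordinates of $y(\bj)$. Choose triangular families $(\xi'_{w'})$ in $v'C(\bj',\infty')$ and $(\xi''_{w''})$ in $v''C(\bj'',\infty'')$. If $d$ is shortest in $(\fS'\times\fS'')d$, then $d(W_\infty)=W_{\infty'}W_{\infty''}G_d$, where each factor of $G_d$ involves one variable from each group. The leading coefficient of $T_d$ is $(G_d:G)$ up to a unit. It follows that the products $\xi'_{w'}\xi''_{w''}T_d$ form a triangular family in $v'v''C(\bj,\infty)$. Hence
\[
C(\bj,\infty)=C(\bj',\infty')C(\bj'',\infty'')\cH .
\]
Applying $\dagger$ and multiplying, we get $\cI_\bj=\cH\cI_{\bj'}\cI_{\bj''}\cH$. Finally, $\cI_{\bj''}\subset\cH$.
\end{proof}

\begin{prop}\label{Prop J}
If $\min\bj\leq0$, then $\cI_\bj\subset\cJ$.
\end{prop}

\begin{proof}
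We use induction on $n$, which settles words with a gap by Lemma \ref{Lem gap}. The remaining words have letters at most $n-1$, and we treat their contents $\beta$ by descending induction on $|\beta|$.

Proposition \ref{Prop rotation} gives $\cI_\bi\subset\cI_{\bi^+}$ for $\bi\in\Seq(\beta)$. So $\cI_\bi\subset\cJ$ if $\min\bi^+\leq0$. This covers all $\bi$, except when $i_n=0$ and all other letters are positive. In that case, Lemma \ref{Lem KLR} (ii) shows that $\cI_\bi\subset\cJ$ for every $\bi\in\Seq(\beta)$ other than $\bk=(n-1,\dots,1,0)$.

It remains to treat $\bk$. Its letters are distinct, so Proposition \ref{Prop KLR} gives
\[
C(\bk,\infty)=\alpha_\bk P+\sum_{\bi\in\Seq(\beta),\ \bi\neq\bk}C(\bk,\bi)C(\bi,\infty).
\]
Together with its image under $\dagger$, this gives $\cI_\bk\subset P\alpha_\bk^\dagger\alpha_\bk P+\cJ$.

Let $w_0$ be the longest element of $\fS_n$, and put $y=y(n,\dots,n)$. To compute $\alpha_\bk$, concatenate minimal galleries
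\[
\infty\ra y\ra w_0y\ra y(\bk).
\]
Along these four points, the integer parts of the coordinates $y_a$, and of the differences $y_b-y_a$ with $a<b$, weakly decrease. So the concatenation is minimal. The operators of the three pieces are
\[
\prod_{a<b}(X_a-tX_b)\prod_a\frac{g(X_a)}{g_n(X_a)},\qquad \pm\pa_{w_0},\qquad \prod_a\frac{g_n(X_a)}{g_{n-a}(X_a)}.
\]
Those of the reversed pieces are $1$, $\pm\pa_{w_0}$ and $\prod_{b+1<a}(X_a-tX_b)$. Put $x=\sum_{w\in\fS_n}q^{\ell(w)}T_w$. By \eqref{symmetrizer},
\[
\alpha_\bk^\dagger\alpha_\bk=\pm\pa_{w_0}\,f\,x,\qquad\text{where } f=\prod_{b+1<a}(X_a-tX_b)\prod_a\frac{g(X_a)}{g_{n-a}(X_a)}.
\]
The operator $x$ takes symmetric values, so this equals $\pm f'x$, where $f'$ is the result of applying $\pa_{w_0}$ to $f$. Reverse the order of the variables in $f$, and note that $g/g_{a-1}$ has the roots $Q_k$ with $l_k\geq a$. We find $f'=\pm p_n^\sharp$. Thus $\alpha_\bk^\dagger\alpha_\bk=\pm\wh Z_n\in\cJ$.
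\end{proof}

\begin{thm}\label{Thm SFT}
Over any $R$, the kernel of $\sigma$ is the two-sided ideal generated by $Z_1,\dots,Z_n$.
\end{thm}

\begin{proof}
By Theorem \ref{Thm FFT}, we may take $R=\AA$. Let $J$ be the ideal in the statement.

We first show that $J\subset\Ker\sigma$. By \ref{facts H} (iv), it suffices to show that $Z_d$ kills $S^\la$ over $\KK$ for $\la\in\Pi(\bm)$. Restrict $S^\la$ to $\sH_{d,r}$. By \ref{facts H} (iii), the antisymmetrizer kills a constituent unless its components are columns, say of lengths $d_0,\dots,d_{r-1}$. Here $d_k\leq\min(d,l_k)$. On such a constituent, $p_d(L_1,\dots,L_d)$ acts by the value of $p_d$ at the $d$ distinct elements $t^{-j}Q_k$ with $0\leq j<d_k$.

The summands of $p_d$ correspond to the orderings $(X_1,\dots,X_d)$ of these elements. Consider one, and let $X_1=t^{-j}Q_k$. The product $\prod_{a+1<b}(X_a-t^{-1}X_b)$ vanishes unless, successively, $X_2=tX_1,\dots,X_{j+1}=tX_j$. But then $X_{j+1}=Q_k$ with $j+1\leq\min(d,l_k)$, and the last product in \eqref{def Zd} vanishes. So every summand is zero, as required.

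Now apply Corollary \ref{Cor count} to $J^\sharp$. By Proposition \ref{Prop J}, the module $\sH/J^\sharp$ is generated by $\sum_{\min\beta\geq1}d_\beta$ elements. For $\theta_k=l_k$, the letters of $\la$ are all positive exactly when each $\la^{(k+1)}$ has at most $l_k$ columns. Transposing the components, we see that the sum is $N(\bm)$. Hence $\sH/J$ is generated by $N(\bm)$ elements. It maps onto $\Im\sigma$, which is free of that rank, so this map is an isomorphism.
\end{proof}

\remark
For $r=1$, the polynomial $p_{m+1}$ is a constant, and $Z_{m+1}$ is a multiple of the antisymmetrizer in \cite{Har99}. For $\bm=(0,1)$, we have $p_2=X_1+X_2-Q_0-Q_1$ and $p_3=q^{-2}$, while $Z_1=0$ and $p_d=0$ for $d\geq4$. We obtain the familiar relations of the blob algebra, and $N(\bm)=\binom{2n}n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generators of cyclotomic $q$-Schur algebras}\label{sec generators}

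In this section, we return to the choice \eqref{theta}, and find generators of $\sS$ for every $\bm$.

\para
An \emph{equivariant matrix} is a family $\phi(\bj,\bi)\in\Frac(P)$, indexed by $\bi,\bj\in[1,m]^n$, such that $\phi(w\bj,w\bi)=w(\phi(\bj,\bi))$. Such matrices act on the families $(f_\bi)$ with $f_{w\bi}=w(f_\bi)$, that is, on $\bigoplus_\mu\Frac(P)^{\fS_\mu}$. This action is faithful by the linear independence of field embeddings. Let $\wh\sS$ be the algebra of equivariant matrices which preserve both
\[
\sfP=\bigoplus_{\mu\in\vL_n(m)}P^{\fS_\mu}\qquad\text{and}\qquad\bigoplus_{\mu\in\vL_n(m)}W_\mu^{-1}P^{\fS_\mu}.
\]
It contains $\sfP$ as a subalgebra of diagonal matrices, and in particular it contains idempotents $1_\mu$. Let $\Sym_i\subset\sfP$ consist of the elements whose $\mu$-component lies in $\Sym(\{a\mid i^\mu_a=i\})$ for each $\mu$.

If $\phi\in1_\nu\wh\sS1_\mu$, then $\phi\pa_\mu$ and $W_\nu\phi\pa_\mu W_\mu^{-1}$ are $P^{\fS_n}$-linear endomorphisms of $P$. So $\phi\pa_\mu\in C(\bi^\nu,\bi^\mu)$, and $\phi\ve_\mu\in\ve_\nu C(\bi^\nu,\bi^\mu)\ve_\mu$. By \ref{descent}, composition with $\phi$ on $\wh m_\mu\cH$ defines an algebra homomorphism
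\[
\Theta:\wh\sS\ra\sS .
\]
For $f\in P^{\fS_\mu}$, the map $\Theta(f)$ sends $m_\mu$ to $m_\mu f(L_1,\dots,L_n)$.

\para\label{EF}
For words $\bi$ and $\bj$, put
\begin{align*}
\Inv(\bj,\bi)&=\{(a,b)\mid i_a<i_b,\ j_a\geq j_b\},\qquad \ell(\bj,\bi)=\#\Inv(\bj,\bi),\\
\kappa(\bj,\bi)&=\prod_{(a,b)\in\Inv(\bj,\bi)}\frac{X_a-tX_b}{X_a-X_b}\ \prod_{i_a>j_a}\frac{g_{i_a}(X_a)}{g_{j_a}(X_a)}.
\end{align*}
For $1\leq i<m$ and $d\geq1$, let $E_i^{(d)}$ be the matrix with entry $\kappa(\bj,\bi)$ when $\bj$ arises from $\bi$ by changing $d$ letters $i+1$ into $i$, and with all other entries zero. Define $F_i^{(d)}$ in the same way, by changing $d$ letters $i$ into $i+1$. Let $A$ and $B$ be the sets of positions of $i$ and $i+1$ in $\bi$, and let $D$ be the set of changed positions. The entries are then
\[
\omega(A,D)\prod_{a\in D}\chi_{i+1}(X_a)\quad\text{for }E_i^{(d)},\qquad \omega(D,B)\quad\text{for }F_i^{(d)}.
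\]
From the summand $\mu$ to the summand $\nu$, each of these matrices acts by
\[
f\mapsto\sum_{w\in\fS_\nu/(\fS_\nu\cap\fS_\mu)}w\big(\kappa(\bi^\nu,\bi^\mu)f\big).
\]
Both $\kappa(\bi^\nu,\bi^\mu)$ and $\kappa(\bi^\nu,\bi^\mu)W_\nu/W_\mu$ become polynomials when multiplied by the Vandermonde product of $\fS_\nu$. Symmetrization removes such a denominator, so $E_i^{(d)},F_i^{(d)}\in\wh\sS$. Put $E_i=E_i^{(1)}$ and $F_i=F_i^{(1)}$. Applying \eqref{symmetrizer} to the constant $1$ gives $E_i^d=q^{d(d-1)/2}[d]!\,E_i^{(d)}$, and likewise for $F_i$, where $[d]=(q^d-q^{-d})/(q-q^{-1})$.

Now take $d=1$. Factor $x_\mu=x'z_{\nu\mu}$, where $x'$ is the symmetrizer of $\fS_\nu\cap\fS_\mu$, and $z_{\nu\mu}=\sum q^{\ell(w)}T_w$ is summed over the shortest representatives of $(\fS_\nu\cap\fS_\mu)\backslash\fS_\mu$. By \eqref{symmetrizer}, symmetrization with the factor $\omega$ turns $x'$ into $x_\nu$. Comparing $u_\mu$ with $u_\nu$, we obtain
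\begin{equation}\label{EF on m}
E_i\wh m_\mu=\wh m_\nu z_{\nu\mu},\qquad F_i\wh m_\mu=\wh m_\nu\,\chi_{i+1}(X_{\mu_1+\dots+\mu_i})\,z_{\nu\mu},
\end{equation}
where $\nu$ is the target weight in each case. Define $\sE_i,\sF_i\in\sS$ by
\[
\sE_i1_\mu=q^{1-\mu_{i+1}}\Theta(E_i)1_\mu,\qquad \sF_i1_\mu=q^{1-\mu_i}\chi_{i+1}(0)^{-1}\Theta(F_i)1_\mu .
\]
When all $m_k$ are positive, \eqref{EF on m} shows that these are the elements in \cite[3.9]{Wad23}. On each $M^\mu$, the divided powers $\sE_i^{(d)}=\sE_i^d/[d]!$ and $\sF_i^{(d)}=\sF_i^d/[d]!$ are unit multiples of $\Theta(E_i^{(d)})$ and $\Theta(F_i^{(d)})$.

\begin{lem}\label{Lem Theta}
The homomorphism $\Theta$ is surjective.
\end{lem}

\begin{proof}
If $m_k\geq n$ for all $k$, then $\sS$ is generated by the $\sE_i^{(d)}$, $\sF_i^{(d)}$ and $1_\mu$ (\cite[Proposition 7.7]{Wad11}, restated in \cite[Proposition 3.12]{Wad23}). So the lemma holds in that case. In general, replace each $m_k$ by $m_k+n$, and append $n$ zeros to each of the $r$ pieces of $\mu$. This changes none of $\fS_\mu$, $u_\mu$ and $W_\mu=W_\infty/(\Delta_\mu u_\mu)$. Hence it does not change the map $1_\nu\wh\sS1_\mu\ra1_\nu\sS1_\mu$.
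\end{proof}

The \emph{degree} of an equivariant matrix is the largest degree in $X_1,\dots,X_n$ of its entries. Here the degree of a fraction is that of the numerator minus that of the denominator.

\begin{prop}\label{Prop span}
\begin{enumerate}
\item
The algebra $\wh\sS$ is generated by $\sfP$ and the $E_i^{(d)}$, $F_i^{(d)}$.
\item
Let $m=2$ and $\deg\chi_2=1$. An element of $1_\mu\wh\sS1_\mu$ of degree at most $d$ is the sum of an element of $P^{\fS_\mu}$ of degree at most $d$ and of products
\[
f_2E_1^{(j)}f_1F_1^{(j)}f_0\qquad(j\geq1,\ f_0,f_1,f_2\in\sfP)
\]
with $\deg f_0+\deg f_1+\deg f_2\leq d-j$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\phi\in1_\nu\wh\sS1_\mu$, and let $(\bj,\bi)$ maximize $\ell(\bj,\bi)$ on its support. We claim that
\begin{equation}\label{leading entry}
\phi(\bj,\bi)\in\kappa(\bj,\bi)\,P^{\fS_\bj\cap\fS_\bi}.
\end{equation}
We may assume that $\bj=\bi^\nu$, and that $\bi$ weakly decreases on each interval where $\bj$ is constant. Let $\delta_\mu$ be the Vandermonde product of $\fS_\mu$. Then
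\[
\phi\pa_\mu=\sum_{v\in\fS_n}\phi(\bj,v\bi^\mu)\,v(\delta_\mu)^{-1}\,v .
\]
We have $\ell(v)\leq\deg\delta_\mu+\ell(\bj,v\bi^\mu)$ for all $v$, with equality for the longest $w$ such that $w\bi^\mu=\bi$. So $w$ has maximal length in the sum. Rewriting the sum in the basis $(\pa_v)$, we find that the coefficient of $\pa_w$ is
\[
\pm\,\phi(\bj,\bi)\prod_{(a,b)\in\Inv(\bj,\bi)}(X_a-X_b).
\]
By Lemma \ref{Lem basis} (i), this is a polynomial divisible by $(w(W_\mu):W_\nu)$, which is the numerator of $\kappa(\bj,\bi)$. The quotient is invariant by equivariance, and \eqref{leading entry} follows.

\emph{Step 2.} For any pair $(\bj,\bi)$, we construct words $\bi=\bi^0,\dots,\bi^k=\bj$ and matrices $G_1,\dots,G_k$, each equal to some $E_c^{(d)}$ or $F_c^{(d)}$, with the following properties.
\begin{itemize}
\item[(a)]
The products $f_0\cdots f_k$ of homogeneous $f_s\in P^{\fS_{\bi^s}}$ span $P^{\fS_\bj\cap\fS_\bi}$.
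\item[(b)]
View $f_s$ as a diagonal matrix supported on the orbit of $\bi^s$. Then $f_kG_k\cdots f_1G_1f_0$ has the entry $\kappa(\bj,\bi)f_0\cdots f_k$ at $(\bj,\bi)$. Outside the orbit of $(\bj,\bi)$, it is supported on pairs with smaller $\ell$.
\end{itemize}
We use induction on $\sum_a|j_a-i_a|$, taking $k=0$ if $\bj=\bi$.

Suppose that $j_a>i_a$ for some $a$. Choose such an $a$ with $j_a$ as large as possible, and put $c=i_a$, $c'=j_a$ and
\[
A=\{b\mid i_b=c\},\qquad B=\{b\mid i_b=c+1\},\qquad D=\{b\in A\mid j_b=c'\}.
\]
Let $\bi^1$ arise from $\bi$ by raising the letters in the positions $D$ by one. Put $G_1=F_c^{(\#D)}$, and continue with the construction for $(\bj,\bi^1)$.

In passing from $\bi$ to $\bi^1$, the strict inequalities between letters are lost on $D\times B$ and gained on $(A\setminus D)\times D$. By the choice of $c'$, the letters of $\bj$ are at most $c'$ on $B$ and less than $c'$ on $A\setminus D$. It follows that
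\[
\Inv(\bj,\bi)=\Inv(\bj,\bi^1)\sqcup\Inv(\bi^1,\bi),\qquad \kappa(\bj,\bi)=\kappa(\bj,\bi^1)\kappa(\bi^1,\bi).
\]

For any three words, we have $\Inv(\bk'',\bk)\subset\Inv(\bk'',\bk')\cup\Inv(\bk',\bk)$. Write the product in (b) as $\phi'G_1f_0$. Consider a nonzero term $\phi'(\bk'',\bk')\,(G_1f_0)(\bk',\bk)$ of an entry with $\ell(\bk'',\bk)\geq\ell(\bj,\bi)$. By the induction hypothesis, $(\bk'',\bk')$ lies in the orbit of $(\bj,\bi^1)$, and the above inclusion is an equality. So, among the positions of $c+1$ in $\bk'$, those which have just been raised carry the largest letters of $\bk''$. These letters must all equal $c'$. Hence $(\bk'',\bk)$ lies in the orbit of $(\bj,\bi)$. If it equals $(\bj,\bi)$, then the raised set is $D$, and $\bk'=\bi^1$. This proves (b).

The orbits of $\fS_\bj\cap\fS_\bi$ on $[1,n]$ arise from those of $\fS_\bj\cap\fS_{\bi^1}$ by splitting $D$ off one of them. By \eqref{two of three}, the ring $\Sym(D)$ lies in the algebra generated by $\Sym(A)\subset P^{\fS_\bi}$ and $\Sym(A\setminus D)\subset P^{\fS_{\bi^1}}$. A second use of \eqref{two of three} proves (a).

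If $j_a\leq i_a$ for all $a$, choose instead $a$ with $j_a<i_a$ and $j_a$ as small as possible. Define $c$, $c'$ and $D$ as before, lower the letters in the positions $D$ by one, and put $G_1=E_{c-1}^{(\#D)}$. The argument is the same with the order of the letters reversed. The factors $g_{i_a}/g_{j_a}$ in $\kappa$ multiply correctly because each letter moves in one direction only.

\emph{Step 3.} By Steps 1 and 2, we can remove an orbit with maximal $\ell$ from the support of $\phi$ by subtracting products of the stated generators. Only orbits with smaller $\ell$ can be added in the process. This proves (i).

In (ii), a pair of words of the same content which differ in $2j>0$ positions gives $G_1=F_1^{(j)}$, $G_2=E_1^{(j)}$ and $\deg\kappa=j$. By \eqref{leading entry} and (a), we only need products with $\sum_s\deg f_s\leq d-j$. These have degree at most $d$, so the bound on the degree persists after the subtraction.
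\end{proof}

\begin{lem}\label{Lem Cartan}
Let $1\leq i<m$ and $\deg\chi_{i+1}\leq1$. Then the subalgebra $\sS'$ of $\wh\sS$ generated by $\Sym_i$ and the $E_i^{(d)}$, $F_i^{(d)}$ $(d\geq1)$ contains $\Sym_{i+1}$.
\end{lem}

\begin{proof}
Suppose that $\chi_{i+1}=1$. By \eqref{two of three}, the algebra $\sS'$ contains the matrix obtained from $E_i^{(d)}$ by multiplying each entry by $\prod_{a\in D}(X_a-Q_0)$. So it suffices to treat $\chi_{i+1}=x-Q$ for an indeterminate $Q$. The matrices concerned involve only the positions of the letters $i$ and $i+1$. Hence we may assume that $\bm=(1,1)$ and $i=1$.

For $\mu\in\vL_n(2)$, let $A$ and $B$ be the sets of positions of $1$ and $2$ in $\bi^\mu$. We show by induction on $d$ that $e_d(B)1_\mu\in\sS'$ for all $\mu$. By the induction hypothesis, $\sS'$ contains every element of $\sfP$ of degree less than $d$. Fix $\mu$ with $\#B\geq d$. Proposition \ref{Prop span} (ii) gives
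\begin{equation}\label{FE}
F_1^{(d)}E_1^{(d)}1_\mu=f+\sum f_2E_1^{(j)}f_1F_1^{(j)}f_0,
\end{equation}
where $f\in P^{\fS_\mu}$ has degree at most $d$, and $\deg f_0+\deg f_1+\deg f_2<d$ in each term. Thus $f\in\sS'$. Write $f=c\,e_d(B)+f'$, with $c\in\AA$ and
\[
f'\in\Sym(A)[e_1(B),\dots,e_{d-1}(B)].
\]
Then $f'\in\sS'$, and it remains to show that $c$ is a unit.

Take the entries of \eqref{FE} at $(\bi^\mu,\bi^\mu)$. Replace $X_a$ by $zX_a$ for $a\in A$, and set $z=0$. The left-hand side becomes
\[
t^{d\,\#A}\sum_{D\subset B,\ \#D=d}\omega(D,B\setminus D)\prod_{b\in D}(X_b-Q).
\]
This is a symmetric polynomial whose part of highest degree is $t^{d\,\#A}e_d(B)$, by \cite[III, (2.2) and (2.8)]{Mac95}. A term of the sum on the right has the entry
\[
f_2f_0\sum_{D\subset A,\ \#D=j}\omega(A\setminus D,D)\,\omega(D,B)\,f_1(A\setminus D;D\cup B)\prod_{a\in D}(X_a-Q).
\]
At $z=0$, all factors except $\omega(A\setminus D,D)$ become independent of $D$. The sum $\sum_D\omega(A\setminus D,D)$ is a polynomial of degree zero. So the term becomes an element of $\Sym(B)$ of degree less than $d$. Comparing the coefficients of $e_d(B)$ gives $c=t^{d\,\#A}$.
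\end{proof}

\begin{thm}\label{Thm generators}
Over any $R$, we have the following.
\begin{enumerate}
\item
The algebra $\sS$ is generated by the $\sE_i^{(d)}$, the $\sF_i^{(d)}$ and the images of $\Sym_1,\dots,\Sym_m$.
\item
If $m_1\geq1$, then the image of $\Sym_1$ is spanned by the $1_\mu$.
\item
If all $m_k$ are positive, then $\sS$ is generated by the $\sE_i^{(d)}$, $\sF_i^{(d)}$ and $1_\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
By base change, we may take $R=\AA$. Part (i) follows from Lemma \ref{Lem Theta} and Proposition \ref{Prop span} (i).

If $m_1\geq1$, then $g_1=x-Q_0$. So $m_\mu L_1=Q_0m_\mu$ when $\mu_1\geq1$. Since $m_\mu T_a=qm_\mu$ for $1\leq a<\mu_1$, we get $m_\mu L_a=t^{a-1}Q_0m_\mu$ for $a\leq\mu_1$. This proves (ii).

In (iii), the $\theta_k$ are distinct, so Lemma \ref{Lem Cartan} applies for $i=1,\dots,m-1$ in turn. Now use (i) and (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
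\section{Schur-Weyl duality in arbitrary rank}\label{sec SW}

In this section, we let the shifted quantum affine algebra act on $M$ for every $\bm$, and prove Theorem \ref{Thm intro 1}.

\para
We follow the conventions of \cite[\S7]{Wad23}, and work first over $\KK$. For $\bb\in\ZZ_{\geq0}^{m-1}$, the algebra $U_{q,[\bb]}$ is generated by the coefficients of the series
\begin{gather*}
e_i(z)=\sum_{s\in\ZZ}e_{i,s}z^{-s},\qquad f_i(z)=\sum_{s\in\ZZ}f_{i,s}z^{-s},\\
\psi_i^+(z)=\sum_{s\geq-b_i}\psi_{i,s}^+z^{-s},\qquad \psi_i^-(z)=\sum_{s\leq0}\psi_{i,s}^-z^{-s}
\end{gather*}
for $1\leq i<m$, together with the inverses of $\psi^+_{i,-b_i}$ and $\psi^-_{i,0}$. The relations are Drinfeld's relations between these series, and have the same form for all $\bb$. Among them is
\[
(q-q^{-1})[e_{i,s},f_{j,s'}]=\delta_{ij}(\psi^+_{i,s+s'}-\psi^-_{i,s+s'}).
\]
Put $K_i=(\psi_{i,0}^-)^{-1}$. The elements $h_{i,\pm s}$ are defined by writing $\psi_i^\pm(z)$ as its leading term times $\exp\big(\pm(q-q^{-1})\sum_{s>0}h_{i,\pm s}z^{\mp s}\big)$.

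The next lemma is the known polynomial representation of the quantum loop algebra (see \cite{Vas98}). We check it in the present normalization.

\begin{lem}\label{Lem rho0}
There is a homomorphism $\rho_0$ from $U_{q,[\mathbf 0]}$ to the algebra of equivariant matrices, given as follows. Let $A$ and $B$ be the sets of positions of $i$ and $i+1$ in $\bi$. The nonzero entries of $e_{i,s}$ and $f_{i,s}$ in the column $\bi$ are, respectively,
\[
q^{1-\#B}(q^iX_c)^s\omega(A,\{c\})\quad(c\in B),\qquad q^{1-\#A}(q^iX_c)^s\omega(\{c\},B)\quad(c\in A).
\]
They lie in the rows obtained by lowering, respectively raising, the letter in position $c$ by one. The series $\psi_i^\pm(z)$ are diagonal, and their entries at $\bi$ are the expansions of
\[
\Psi=q^{-\#A-\#B}\prod_{a\in A}\frac{X_a-tx}{X_a-x}\prod_{b\in B}\frac{x-tX_b}{x-X_b},\qquad x=q^{-i}z.
\]
\end{lem}

\begin{proof}
The algebra $U_{q,[\mathbf 0]}$ acts on the affine tensor space $\bigoplus_\mu x_\mu\wh\cH$, commuting with the affine Hecke algebra $\wh\cH=\KK\otimes\cH[(X_1\cdots X_n)^{-1}]$. The action of the generators $e_{i,0}$, $f_{i,0}$, $\psi_{i,0}^\pm$ and $h_{i,\pm1}$ on $x_\mu$ is computed in the proof of \cite[Proposition 8.2]{Wad23}. The first two send $x_\mu$ to $q^{1-\mu_{i+1}}x_\nu z_{\nu\mu}$ and $q^{1-\mu_i}x_\nu z_{\nu\mu}$, in the notation of \ref{EF}. The others multiply $x_\mu$ by $q^{\pm(\mu_i-\mu_{i+1})}$ and by
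\[
q^{\pm(i-1)}\sum_{a\in A}X_a^{\pm1}-q^{\pm(i+1)}\sum_{b\in B}X_b^{\pm1}.
\]
By the computation in \eqref{EF on m}, with $u$ and $\chi$ omitted, all of these act by composition with equivariant matrices. Such a matrix is determined by its compositions with the $x_\mu$, so we obtain $\rho_0$. The formulas for $e_{i,s}$ and $f_{i,s}$ follow from $[h_{i,\pm1},e_{i,s}]=[2]e_{i,s\pm1}$ and $[h_{i,\pm1},f_{i,s}]=-[2]f_{i,s\pm1}$.

Off the diagonal, $e_{i,s}f_{i,0}$ and $f_{i,0}e_{i,s}$ have the same entries. The diagonal entry of their difference is $q^{1-\#A-\#B}\sum_{c\in A\cup B}(q^iX_c)^s\,r_c$, where
\[
r_c=\pm\,\omega(A\setminus\{c\},\{c\})\,\omega(\{c\},B\setminus\{c\}),
\]
with the sign $+$ on $A$ and $-$ on $B$. The formula for $\psi_i^\pm(z)$ now follows from the partial fraction expansion
\[
\Psi=q^{\#A-\#B}+(t-1)q^{-\#A-\#B}\sum_c\frac{r_cX_c}{x-X_c}. \qedhere
\]
\end{proof}

\para
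Define $\bb_\bm$ by $b_i=\deg\chi_{i+1}$. Every $\bb\in\ZZ_{\geq0}^{m-1}$ arises in this way with $m_1\geq1$: take $\theta=(1,2^{b_1},\dots,m^{b_{m-1}})$. The defining relations show that there is a shift homomorphism $\iota:U_{q,[\bb_\bm]}\ra U_{q,[\mathbf 0]}$ with
\begin{gather*}
e_i(z)\mapsto\chi_{i+1}(q^{-i}z)e_i(z),\qquad f_i(z)\mapsto\chi_{i+1}(0)^{-1}f_i(z),\\
\psi_i^\pm(z)\mapsto\chi_{i+1}(0)^{-1}\chi_{i+1}(q^{-i}z)\psi_i^\pm(z).
\end{gather*}

The element $X_1\cdots X_n$ is central in $\wh\sS$, and $\Theta$ maps it to a unit. So $\Theta$ extends to $\wh\sS[(X_1\cdots X_n)^{-1}]$. This algebra contains the images of the generators under $\rho_0\iota$. Indeed, up to a unit on each summand, the images of $e_{i,s}$ and $f_{i,s}$ are conjugates of $E_i$ and $F_i$ by powers of the diagonal matrix with entries $\prod_{a\in A}X_a$. We therefore obtain a homomorphism
\[
\rho=\Theta\rho_0\iota:U_{q,[\bb_\bm]}\ra\KK\otimes\sS,\qquad \rho(e_{i,0})=\sE_i,\quad \rho(f_{i,0})=\sF_i .
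\]
If all $m_k$ are positive, its values on the generators $e_{i,0}$, $f_{i,0}$, $\psi^+_{i,-b_i}$, $\psi^-_{i,0}$ and $h_{i,\pm1}$ are those in \cite[Proposition 8.7]{Wad23}. So $M$ is then Wada's bimodule.

\para
Following \cite[8.10]{Wad23}, let $U^\AA$ be the $\AA$-subalgebra of $U_{q,[\bb_\bm]}$ generated by the elements
\[
\frac{e_{i,s}^d}{[d]!},\qquad \frac{f_{i,s}^d}{[d]!},\qquad \qbin{K_i;c}{d}=\prod_{j=1}^d\frac{K_iq^{c-j+1}-K_i^{-1}q^{-c+j-1}}{q^j-q^{-j}}.
\]
Let $\wt U^\AA$ be obtained by adjoining the coefficients of the following shifted version of the Chari-Pressley series \cite{CP97}:
\[
\mathcal P_i(z)=\exp\Big(-\sum_{s>0}\frac{\wt h_{i,s}}{[s]}z^s\Big),\qquad
\wt h_{i,s}=h_{i,s}+\sum_{\theta_k=i+1}\frac{(q^iQ_k)^s}{s(q-q^{-1})}.
\]
We have $\iota(\wt h_{i,s})=h_{i,s}$. Taking the logarithm of $\Psi$ in Lemma \ref{Lem rho0}, we find that $\rho_0\iota(\mathcal P_i(z))$ is diagonal, with entries
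\begin{equation}\label{CP}
\prod_{a\in A}(1-q^{i-1}X_az)\Big/\prod_{b\in B}(1-q^{i+1}X_bz).
\end{equation}
Together with \ref{EF}, this shows that $\rho(\wt U^\AA)\subset\sS$. So $R\otimes_\AA U^\AA$ and $R\otimes_\AA\wt U^\AA$ act on $M$ over any $R$.

If $R=\CC$ and $q$ is not a root of unity, the images of the defining generators also specialize to an action of the complex algebra $U_{q,[\bb_\bm]}$. The formulas for the generators of $\wt U^\AA$ make sense in that algebra, so its image contains the image of $\CC\otimes_\AA\wt U^\AA$.

\begin{thm}\label{Thm main}
Let $R$ be a commutative ring with parameters $q,Q_0,\dots,Q_{r-1}\in R^\times$. Assume that $m_1\geq1$, or that $n<m$. Let $U$ be one of the following algebras:
\begin{enumerate}
\item $R\otimes_\AA\wt U^\AA$;
\item $R\otimes_\AA U^\AA$, if all $m_k$ are positive;
\item $U_{q,[\bb_\bm]}$, if $R=\CC$ and $q$ is not a root of unity.
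\end{enumerate}
Then
\[
\Im\rho=\End_{\sH_{n,r}^{\opp}}(M)=\sS_{n,r}(\bm),\qquad \Im\sigma=\End_U(M).
\]
Moreover, $\End_U(M)$ is $R$-free of rank $N(\bm)$, and is isomorphic to the opposite algebra of $\sH_{n,r}/(Z_1,\dots,Z_n)$.
\end{thm}

\begin{proof}
By Theorems \ref{Thm FFT} and \ref{Thm SFT}, it suffices to prove that $\Im\rho=\sS$.

The image contains the $\sE_i^{(d)}$ and $\sF_i^{(d)}$. The element $\qbin{K_i;n}{d}$ acts on $M^\mu$ by the Gaussian binomial coefficient $\qbin{c}{d}$, where $c=n+\mu_i-\mu_{i+1}$. The matrix $\big(\qbin cd\big)_{0\leq c,d\leq2n}$ is unitriangular. So $\Im\rho$ contains the projection onto the sum of those $M^\mu$ with a given value of $\mu_i-\mu_{i+1}$. These differences determine $\mu$, and hence $1_\mu\in\Im\rho$. Case (ii) now follows from Theorem \ref{Thm generators} (iii).

In cases (i) and (iii), formula \eqref{CP} shows that $\Im\rho$ contains the image of $\Sym_i1_\mu$ if and only if it contains the image of $\Sym_{i+1}1_\mu$. For each $\mu$, one of these images consists of multiples of $1_\mu$. If $m_1\geq1$, this is Theorem \ref{Thm generators} (ii). If $n<m$, it holds because some $\mu_i$ is zero. Thus $\Im\rho$ contains all of these images, and Theorem \ref{Thm generators} (i) completes the proof.
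\end{proof}

\remark\label{Rem gl}
For arbitrary $\bm$ and $n$, the same proof shows that $\sS$ is generated by the images of $R\otimes_\AA\wt U^\AA$ and $\Sym_1$. The latter plays the role of the additional Cartan current of $\mathfrak{gl}_m$. After adjoining it, the double centralizer property holds with no assumption on $\bm$.

It cannot always be omitted. Take $R=\KK$, $\bm=(0,m)$ and $n=m\geq2$. The $\sS$-modules attached to $((1^m),\emptyset)$ and $(\emptyset,(1^m))$ are one-dimensional and non-isomorphic. On both of them, $e_i(z)$ and $f_i(z)$ act by $0$ and $\psi_i^\pm(z)$ acts by $1$. So $\rho$ is not surjective.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Lemma \ref{Lem KLR}}\label{Appendix}

\para
It suffices to work in $\cR_\beta^\ZZ$. Let $\ol\cR$ be its quotient by the ideal in question, and suppose that $1_\bj\neq0$ in $\ol\cR$. The degree zero part of $1_\bj\ol\cR1_\bj$ is then a nonzero ring which is finitely generated as an abelian group. So $1_\bj$ remains nonzero modulo some prime $p$. Let $L$ be a graded simple quotient of $(\ol\cR/p\ol\cR)1_\bj$. It is finite dimensional by \cite[Proposition 2.12]{KL09}.

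Put $\operatorname{ch}(\bi)=\dim1_\bi L$, and say that $\bi$ \emph{occurs} if $\operatorname{ch}(\bi)>0$. Then $\bj$ occurs, and no word indexing a generator of the ideal occurs. By \cite[Corollary 2.15]{KL09}, we have
\begin{align}
\operatorname{ch}(\cdots i\,j\cdots)&=\operatorname{ch}(\cdots j\,i\cdots)&&\text{if }|i-j|\geq2,\label{Serre 1}\\
2\operatorname{ch}(\cdots i\,j\,i\cdots)&=\operatorname{ch}(\cdots i\,i\,j\cdots)+\operatorname{ch}(\cdots j\,i\,i\cdots)&&\text{if }|i-j|=1.\label{Serre 2}
\end{align}
We derive a contradiction in each case.

\begin{proof}[Proof of (i)]
Order the words lexicographically from the right, and let $\bi$ be the largest word which occurs. It is not increasing. Let $a$ be the largest index with $i_a>i_{a+1}$, and put $c=i_{a+1}$. By \eqref{Serre 1} and maximality, $i_a=c+1$. The next letter $i_{a+2}$, if there is one, is not $c$. Otherwise \eqref{Serre 2} would allow us to replace $(c+1,c,c)$ by $(c,c+1,c)$, giving a larger word. Hence
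\[
\bi=\mathbf u\,(c+1)\,c\,(c+1)^s\,\mathbf v
\]
for some $s\geq0$, where all letters of $\mathbf v$ are at least $c+2$.

For $0\leq k\leq s+1$, put $\varphi(k)=\operatorname{ch}\big(\mathbf u\,(c+1)^k\,c\,(c+1)^{s+1-k}\,\mathbf v\big)$. By \eqref{Serre 2}, these numbers form an arithmetic progression. We have $\varphi(0)=0$ by maximality, and $\varphi(1)>0$. So $\varphi(s+1)>0$. By \eqref{Serre 1}, we may move $c$ past $\mathbf v$ in the corresponding word. Thus a word ending in $c$ occurs, although $c+1$ is a letter of $\beta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (ii)]
We show by induction on $k\leq n$ that every word which occurs ends in $(k-1,\dots,1,0)$. For $k=n$, this contradicts the occurrence of $\bj$. The case $k=1$ holds by the definition of the ideal.

Assume the claim for some $k<n$. Let $c$ be the letter which precedes this ending in a word that occurs. Then $c\geq1$. We show that $c=k$ by excluding the other possibilities.

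If $|c-(k-1)|\geq2$, then \eqref{Serre 1} allows us to interchange $c$ and $k-1$. If $c=k-1$, then the word contains $(c,c,c-1)$ starting at this letter, and \eqref{Serre 2} allows us to replace it by $(c,c-1,c)$. If $c=k-2$, then the word contains $(c,c+1,c)$ starting at this letter, and \eqref{Serre 2} allows us to replace it by $(c,c,c+1)$ or by $(c+1,c,c)$. In each case we obtain a word which occurs and whose $k$-th letter from the right is not $k-1$. This contradicts the induction hypothesis.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
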